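\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{eg}[theorem]{Example}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\IS}{\bm{I}_{S}}
\newcommand{\IB}{\bm{I}_{B}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title[Fisher information in arbitrary dimension]{Fisher information and logarithmic derivatives of smooth quantum states in arbitrary dimension}
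\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantum Fisher information (QFI) of a one-parameter family of faithful states $\rho_\theta$ in infinite dimension. We show that smoothness in trace norm alone makes the QFI of the symmetric logarithmic derivative finite and continuous, and makes $\rho_\theta^{1/2}$ continuously differentiable in Hilbert--Schmidt norm. The result holds on every von Neumann algebra, and the modulus of smoothness that it requires is optimal. The Cram\'er--Rao bound and its asymptotic attainment follow with no further regularity condition on the model. The Kubo--Mori information is shown to be the Hessian of relative entropy under smoothness with a logarithmic weight, which is again optimal. As an example, we give a thermal state with a quartic generator for which no projective measurement, on any number of copies, attains the Cram\'er--Rao bound.
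\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A quantum statistical model is a family $\{\rho_\theta:\theta\in I\}$ of density operators in a separable Hilbert space $\HH$, where $I\subseteq\mathbb{R}$ is an open interval. The accuracy with which $\theta$ can be estimated is governed by a logarithmic derivative (LD) of $\rho_\theta$ and the associated quantum Fisher information (QFI), through the Cram\'er--Rao (CR) bound of Helstrom \cite{hel} and Holevo \cite{hol}; see also \cite{BC}. Because $\rho_\theta$ and $\rho_\theta'$ need not commute, there are many such derivatives \cite{petz,haya}.

Sinha and Sengupta \cite{SS} compare four of them for real analytic faithful families. These include the symmetric logarithmic derivative (SLD) and the Boltzmann--von Neumann (BvN) derivative $(\ln\rho_\theta)'$, whose QFI is the Kubo--Mori information. For $\dim\HH<\infty$ they prove a CR bound in each model. They also show, in the BvN model, that the likelihood operator $\ln\rho_\theta$ is maximal in expectation and that the QFI is the Hessian of relative entropy \cite[Theorem 4.5]{SS}. For $\dim\HH=\infty$ they remark that none of the four QFIs will exist in general \cite[Remark 5.3]{SS}.

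Other treatments of infinite dimension obtain the existence of the QFI from a hypothesis. Holevo \cite[Chapter 6]{hol} and Nogami \cite{nog} work with derivatives $\rho'$ for which the SLD information is finite. The most general results we know are the recent ones of Fr\"ob and Much \cite{FM}, who prove the CR bound and its sharpness on an arbitrary von Neumann algebra. Their existence theorem for the QFI \cite[Theorem 2.3]{FM} assumes that the vectors implementing the states, here $\rho_\theta^{1/2}$, form a $C^1$ curve. Their optimal measurement \cite[Theorem 4.2]{FM} assumes a self-adjoint SLD. We show that for smooth faithful families the first hypothesis always holds, whereas the second can fail.

Section \ref{s2} contains a classical estimate and an example which shows that it is optimal. In Section \ref{s3} we prove the main result, Theorem \ref{main}. If a family of faithful normal states on a von Neumann algebra has a Dini continuous second derivative, then its SLD information is finite and continuous, and its canonical implementing vectors form a $C^1$ curve. This covers every family allowed in \cite{SS}, and no concave modulus of continuity that fails Dini's condition will do.

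Section \ref{s4} deals with the four models. We determine which QFIs are automatically finite; among the four, only that of the SLD is. We then prove the CR bounds in arbitrary dimension for unbounded estimators, and show that the SLD information gives the exact asymptotic minimax risk. Finally we show that every closed symmetric operator is, up to a constant, the LD of an analytic family, and we decide when an observable attains the CR bound.

In Section \ref{s5} both BvN statements of \cite{SS} are extended to infinite dimension, under a weighted smoothness condition whose weight cannot be lowered. Section \ref{s6} treats two families of thermal states of one mode. The second is generated by $q^4+\kappa p^4$, and its SLD has no self-adjoint extension.

\section{The classical estimate}\label{s2}

A nonnegative function on $\mathbb{R}$ satisfies Glaeser's inequality $p'^2\le 2p\sup|p''|$ \cite{gla}. Related results of Uglanov and Krugova show that a nonnegative measure which is three times differentiable under translations has a square integrable logarithmic derivative; see \cite{kru,bog}. We need a version which holds at a single parameter value and can be summed over the outcomes of a measurement. It must also isolate the outcomes with a large score.

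\begin{lemma}\label{cl}
Let $p_1,\dots,p_N$ be positive $C^2$ functions on $[\theta-\delta,\theta+\delta]$. Suppose that $\sum_i|p_i''(\theta+t)-p_i''(\theta)|\le\omega(|t|)$ with $\omega$ nondecreasing, and put $s_i=p_i'(\theta)/p_i(\theta)$. Then
\[
\sum_{|s_i|>3/\delta}p_i(\theta)s_i^2\le\frac94\sum_{|s_i|>3/\delta}p_i''(\theta)+7\,\Omega(\delta),
\qquad \Omega(\delta)\equiv\int_0^\delta\frac{\omega(t)}{t}\,\dd t .
\]
\end{lemma}

\begin{proof}
Write $p_i(\theta+t)=p_i+tp_i'+\frac12t^2p_i''+r_i(t)$, where $p_i,p_i',p_i''$ are taken at $\theta$. By Taylor's formula, $\sum_i|r_i(t)|\le\frac12t^2\omega(|t|)$.

Let $|s_i|>3/\delta$ and $u\in[\frac32,3]$. Then $t=-u/s_i$ lies in $[-\delta,\delta]$, and $p_i(\theta+t)\ge0$ gives
\[
\frac{u-1}{u^2}\,p_is_i^2\le\frac12p_i''+\frac{|r_i(t)|}{t^2}.
\]
On this range $(u-1)/u^2\ge2/9$. Averaging over $u$ with the probability measure $\dd u/(u\ln2)$, we get
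\[
p_is_i^2\le\frac94p_i''+\frac{9}{2\ln2}\int_{-\delta}^{\delta}\frac{|r_i(t)|}{|t|^3}\,\dd t .
\]
Now sum over $i$ and use $9/(2\ln2)<7$.
\end{proof}

The next example shows that the Dini integral $\Omega$ has to be finite.

\begin{eg}\label{nondini}
Let $\omega$ be continuous, increasing and concave, with $\omega(0)=0$ and $\int_0^1\omega(t)t^{-1}\dd t=\infty$. Take a smooth convex function $\chi$ which equals $2-t$ for $t\le1$ and is constant for $t\ge2$. Then $0<\chi(t)\le2+|t|$. With $\delta_k=2^{-k}$ and $|\theta|<1$, put
\[
p_k(\theta)=c\,\omega(\delta_k)\,\delta_k^2\,\chi(\theta/\delta_k)\quad(k\ge1),\qquad p_0=1-\sum_{k\ge1}p_k ,
\]
where $c>0$ is so small that $p_0\ge\frac12$. For $k\ge1$, monotonicity and concavity of $\omega$ give
\[
|p_k''(a)-p_k''(b)|\le C\omega(\delta_k)\min(1,|a-b|/\delta_k)\le C\omega(|a-b|).
\]
At each point at most one of these $p_k''$ is nonzero. Hence $\theta\mapsto(p_k(\theta))_{k\ge0}$ is a $C^2$ curve in $\ell^1$, and its second derivative has modulus of continuity $O(\omega)$. Nevertheless
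\[
\sum_{k\ge1}\frac{p_k'(0)^2}{p_k(0)}=\frac c2\sum_{k\ge1}\omega(2^{-k})=\infty .
\]
\end{eg}

\section{The quantum case}\label{s3}

Let $\MM$ be a von Neumann algebra in standard form on a Hilbert space $\KK$, with conjugation $J$ \cite{haa}. Let $\{\varphi_\theta:\theta\in I\}$ be normal states on $\MM$, and let $\xi_\theta$ be the vector of the natural cone which implements $\varphi_\theta$.

The basic case is $\MM=\BB(\HH)$, acting by left multiplication on the Hilbert--Schmidt class $\KK=\BB_2(\HH)$. There $JY=Y^*$, $\varphi_\theta=\tr(\rho_\theta\,\cdot)$ and $\xi_\theta=\rho_\theta^{1/2}$, and the norm of a functional is the trace norm.

\begin{ass}\label{as}
Each $\varphi_\theta$ is faithful, and $\theta\mapsto\varphi_\theta$ is twice differentiable in norm. For every compact interval $I_0\subset I$, the modulus
\[
\omega(t)=\sup\{\|\varphi_a''-\varphi_b''\|:a,b\in I_0,\ |a-b|\le t\}
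\]
satisfies $\int_0^1\omega(t)t^{-1}\dd t<\infty$.
\end{ass}

Every faithful $C^3$ family satisfies this, and so do the real analytic families of \cite[Assumption 3.2]{SS}. Nothing is required of eigenvalues or eigenprojections. We define the SLD information by its usual variational formula
\begin{equation}\label{var}
\IS(\theta)=\sup_{x=x^*\in\MM}Q_\theta(x),\qquad Q_\theta(x)=2\varphi_\theta'(x)-\varphi_\theta(x^2).
\end{equation}
Rescaling $x$ shows that $\IS(\theta)=\sup_{x\ne0}\varphi_\theta'(x)^2/\varphi_\theta(x^2)$.

We shall use two known facts about faithful normal states.

\begin{enumerate}[(A)]
\item (See \cite{RvD}.) Let $K_\theta$ be the closure of $\{x\xi_\theta:x=x^*\in\MM\}$. Let $\Pi_\theta$ be the orthogonal projection onto $K_\theta$ for the real inner product $\re\langle\cdot,\cdot\rangle$, and let $\Delta$ be the modular operator of $\xi_\theta$. Then $K_\theta^\perp=iJK_\theta$, $J\Delta J=\Delta^{-1}$, $Jk=\Delta^{1/2}k$ for $k\in K_\theta$, and
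\[
\Pi_\theta=(1+\Delta)^{-1}+J\Delta^{1/2}(1+\Delta)^{-1}.
\]
\item Uhlmann's transition probability $P$ of $\varphi_a$ and $\varphi_b$ satisfies $P\le\langle\xi_a,\xi_b\rangle$ \cite{rag}. It is given by $2\sqrt P=\inf_x[\varphi_a(x)+\varphi_b(x^{-1})]$, where $x$ runs over the positive invertible elements of $\MM$ \cite{alb,AU}.
\end{enumerate}

\begin{theorem}\label{main}
Let Assumption \ref{as} hold.
\begin{enumerate}[(i)]
\item $\IS$ is finite. If $[\theta-\delta,\theta+\delta]\subseteq I_0$, then
\[
\IS(\theta)\le\frac3\delta\|\varphi_\theta'\|+\frac94\|\varphi_\theta''\|+7\int_0^\delta\frac{\omega(t)}t\,\dd t .
\]
\item $\IS$ is continuous on $I$.
\item The curve $\theta\mapsto\xi_\theta$ is continuously differentiable in norm. In particular, for $\MM=\BB(\HH)$, the curve $\rho_\theta^{1/2}$ is $C^1$ in $\BB_2(\HH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By the spectral theorem it is enough in \eqref{var} to take $x=\sum_ix_iE_i$, where the $E_i$ are finitely many nonzero orthogonal projections with sum $1$. Put $p_i(t)=\varphi_t(E_i)>0$ and $s_i=p_i'(\theta)/p_i(\theta)$. Completing squares gives
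\begin{equation}\label{meas}
Q_\theta(x)\le\sum_ip_i(\theta)s_i^2=Q_\theta\Big(\sum_is_iE_i\Big)\le\IS(\theta).
\end{equation}
Every hermitian functional $\psi$ satisfies $\sum_i|\psi(E_i)|\le\|\psi\|$, so Lemma \ref{cl} applies to the $p_i$. Set
\[
R=3/\delta,\qquad y=\sum_{|s_i|\le R}s_iE_i,\qquad E=\sum_{|s_i|>R}E_i .
\]
The lemma yields
\begin{equation}\label{split}
Q_\theta(x)\le Q_\theta(y)+\tfrac94\varphi_\theta''(E)+7\,\Omega(\delta).
\end{equation}
Since $Q_\theta(y)=\sum_{|s_i|\le R}s_ip_i'(\theta)\le R\|\varphi_\theta'\|$, this proves (i).

(ii) Let $\IS^R(\theta)$ be the supremum in \eqref{var} restricted to $\|x\|\le R$. It is continuous, because
\[
|\IS^R(a)-\IS^R(b)|\le2R\|\varphi_a'-\varphi_b'\|+R^2\|\varphi_a-\varphi_b\| .
\]
In \eqref{split} we have $\|y\|\le R$ and $\varphi_\theta(E)\le R^{-1}\sum_i|p_i'(\theta)|\le\|\varphi_\theta'\|/R$. Therefore
\begin{equation}\label{tail}
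0\le\IS(\theta)-\IS^R(\theta)\le\tfrac94\sup_E\varphi_\theta''(E)+7\,\Omega(3/R),
\end{equation}
where $E$ runs over the projections with $\varphi_\theta(E)\le\|\varphi_\theta'\|/R$.

We claim that the right side tends to $0$ as $R\to\infty$, uniformly for $\theta$ in a compact subset of the interior of $I_0$. Otherwise there are $\theta_n\to\theta$ and projections $E_n$ such that $\varphi_{\theta_n}(E_n)\to0$ while $\varphi_{\theta_n}''(E_n)$ stays above a positive constant. Then $\|E_n\xi_\theta\|^2=\varphi_\theta(E_n)\to0$. By faithfulness $\xi_\theta$ is cyclic for the commutant, so $E_n\to0$ strongly. The functional $\varphi_\theta''$ is normal, so $\varphi_\theta''(E_n)\to0$. As $\|\varphi_{\theta_n}''-\varphi_\theta''\|\to0$, this is a contradiction. Thus $\IS$ is a locally uniform limit of continuous functions.

(iii) We first show that $\xi_\theta$ is locally Lipschitz. Let $m$ be the maximum of $\IS$ between $a$ and $b$. For $p_i$ as above, \eqref{meas} gives $\sum_i((\sqrt{p_i})')^2\le m/4$ on that interval. Hence, if all $x_i>0$,
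\begin{align*}
\tfrac12[\varphi_a(x)+\varphi_b(x^{-1})]&\ge\sum_i\sqrt{p_i(a)p_i(b)}\\
&=1-\tfrac12\sum_i\big(\sqrt{p_i(a)}-\sqrt{p_i(b)}\big)^2\ge1-\tfrac m8(a-b)^2 .
\end{align*}
Such $x$ are norm dense among the positive invertible elements. So (B) gives
\[
\|\xi_a-\xi_b\|^2\le2(1-P)\le4(1-\sqrt P)\le\tfrac m2(a-b)^2 .
\]

By (i) and the Riesz theorem, there is a unique $\eta_\theta\in K_\theta$ with $\varphi_\theta'(x)=\re\langle\eta_\theta,x\xi_\theta\rangle$ for all $x=x^*$, and $\|\eta_\theta\|^2=\IS(\theta)$. It follows that
\[
\|\eta_\theta-x\xi_\theta\|^2=\IS(\theta)-Q_\theta(x).
\]
For fixed $x$ the right side is continuous in $\theta$ by (ii), and at any given point it can be made arbitrarily small by the choice of $x$. Since $x\xi_\theta$ is continuous, so is $\eta_\theta$.

The projections $\Pi_\theta$ are strongly continuous. Indeed, for $x=x^*$ both $\|(1-\Pi_a)x\xi_b\|$ and $\|\Pi_a\,iJx\xi_b\|$ are at most $\|x\|\,\|\xi_a-\xi_b\|$. By (A), the vectors $x\xi_b$ are dense in $K_b$ and the vectors $iJx\xi_b$ are dense in $K_b^\perp$.

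Now let $\KK_J=\{u:Ju=u\}$. For $u\in\KK_J$, the numbers $\langle u,(1+\Delta)^{-1}u\rangle$ and $\langle u,(1+\Delta^{-1})^{-1}u\rangle$ are equal, and their sum is $\|u\|^2$. So (A) gives
\begin{equation}\label{below}
\|\Pi_\theta u\|^2=\tfrac12\|u\|^2+\langle u,\Delta^{1/2}(1+\Delta)^{-1}u\rangle\ge\tfrac12\|u\|^2 .
\end{equation}
If $k\in K_\theta$ is real-orthogonal to $\KK_J$, then $-k=Jk=\Delta^{1/2}k$, so $k=0$. Together with \eqref{below}, this shows that $\Pi_\theta$ maps $\KK_J$ bijectively onto $K_\theta$. Define $D_\theta\in\KK_J$ by $\Pi_\theta D_\theta=\frac12\eta_\theta$. Then
\[
\|D_a-D_b\|\le\sqrt2\,\|\tfrac12\eta_a-\Pi_aD_b\|\longrightarrow0\qquad(a\to b),
\]
so $D_\theta$ is continuous.

A locally Lipschitz curve in a Hilbert space is differentiable almost everywhere and is the integral of its derivative. Wherever $\xi_\theta'$ exists, it lies in $\KK_J$ and satisfies $2\re\langle\xi_\theta',x\xi_\theta\rangle=\varphi_\theta'(x)$ for $x=x^*$. Hence it equals $D_\theta$. Thus $\xi_b-\xi_a=\int_a^bD_\theta\,\dd\theta$ with a continuous integrand.
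\end{proof}

\begin{rem}
\begin{enumerate}[(i)]
\item Part (iii) is the hypothesis of \cite[Theorem 2.3]{FM}. By that theorem, under Assumption \ref{as} the limit which defines the QFI through the Bures distance always exists and equals $\|\eta_\theta\|^2=\IS(\theta)$.
\item If Dini's condition is dropped, all three conclusions fail for the diagonal family of Example \ref{nondini}. For (iii), note that $\IS\le4\|\xi'\|^2$ wherever $\xi'$ exists. Without faithfulness, continuity fails already for matrices \cite{saf}.
\end{enumerate}
\end{rem}

\section{Logarithmic derivative operators}\label{s4}

From now on $\MM=\BB(\HH)$. We often suppress $\theta$, and write $\rho=\sum_k\lambda_k\kb{e_k}{e_k}$ and $Y_{jk}=\langle e_j,Ye_k\rangle$. The derivative $D$ of $\rho^{1/2}$ satisfies $D\rho^{1/2}+\rho^{1/2}D=\rho'$, so
\begin{equation}\label{D}
D_{jk}=\frac{\rho'_{jk}}{\sqrt{\lambda_j}+\sqrt{\lambda_k}} .
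\end{equation}

\subsection{The four models}

In \cite{SS} the LD is one of $(\ln\rho)'$, $\frac12(\rho^{-1}\rho'+\rho'\rho^{-1})$, $\rho^{-1/2}\rho'\rho^{-1/2}$, or the solution $L$ of $\frac12(L\rho+\rho L)=\rho'$. Each has the matrix $\rho'_{jk}/m(\lambda_j,\lambda_k)$ for a mean $m$. The corresponding QFI is
\[
\bm I_c=\sum_{j,k}c(\lambda_j,\lambda_k)|\rho'_{jk}|^2\in[0,\infty],
\]
with $m$ and $c$ as in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}\hline
Model & Mean $m(x,y)$ & $c$ & QFI\\\hline
SLD & $m_a=(x+y)/2$ & $1/m_a$ & $\IS$\\
BvN & $m_l=(x-y)/(\ln x-\ln y)$ & $1/m_l$ & $\IB$\\
LD$_2$ & $m_g=\sqrt{xy}$ & $m_a/m_g^2=1/m_h$ & $\widehat{\bm I}$\\
LD$_1$ & $m_h=2xy/(x+y)$ & $m_a/m_h^2$ & $\widetilde{\bm I}$\\\hline
\end{tabular}
\end{center}
If the columns of the matrix are square summable, it defines a symmetric operator on the linear span of the $e_k$. We call the closure of this operator the LD operator.

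The first row agrees with \eqref{var}. Completing the square in each matrix entry bounds $Q_\theta(x)$ by the sum, and finite corners of the matrix of $L$ approach the bound. Thus, by Theorem \ref{main}, the operator $L$ exists and $\eta=L\rho^{1/2}$ is Hilbert--Schmidt. It satisfies
\begin{equation}\label{eta}
\|\eta\|_2^2=\IS,\qquad \tr\rho'X=\re\langle\eta,X\rho^{1/2}\rangle\quad(X=X^*\in\BB(\HH)).
\end{equation}

Since $m_h<m_l<m_a$ for $x\ne y$, we have the familiar ordering
\begin{equation}\label{order}
\IS\le\IB\le\widehat{\bm I}\le\widetilde{\bm I}.
\end{equation}
Two of these quantities are finite and equal exactly when $\rho'_{jk}=0$ for $\lambda_j\ne\lambda_k$, that is, when $\rho$ commutes with $\rho'$.

Let $\sigma$ and $\tau$ be faithful states with eigenbases $\{f_j\}$, $\{e_k\}$ and eigenvalues $\mu_j$, $\lambda_k$. For a bounded function $g$, let $g(\sigma,\tau)$ be the operator on $\BB_2$ which multiplies the entry $\langle f_j,Ye_k\rangle$ by $g(\mu_j,\lambda_k)$.

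\begin{lemma}\label{calc}
Let $g$ be bounded and continuous on $(0,1]^2$. If $\sigma_n\to\sigma$ and $\tau_n\to\tau$ in norm, and all these states are faithful, then $g(\sigma_n,\tau_n)\to g(\sigma,\tau)$ strongly.
\end{lemma}

\begin{proof}
The function $g_1(x,y)=xy\,g(x,y)$ extends continuously to $[0,1]^2$. Polynomial approximation shows that $g_1(\sigma_n,\tau_n)\to g_1(\sigma,\tau)$ in norm. So $g(\sigma_n,\tau_n)[\sigma_nY\tau_n]\to g(\sigma,\tau)[\sigma Y\tau]$ for every $Y\in\BB_2$. The operators $g(\sigma_n,\tau_n)$ are uniformly bounded, $\sigma_nY\tau_n\to\sigma Y\tau$, and the elements $\sigma Y\tau$ are dense.
\end{proof}

\begin{theorem}\label{dich}
Let $\dim\HH=\infty$, and let $c$ be a positive, continuous, symmetric function on $(0,\infty)^2$, homogeneous of degree $-1$.
\begin{enumerate}[(i)]
\item If $\sup_{0<x\le1}c(1,x)<\infty$, then $\bm I_c$ is finite and continuous for every family satisfying Assumption \ref{as}.
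\item Otherwise there is a real analytic faithful family with $\bm I_c(\theta)=\infty$ for all $\theta$.
\end{enumerate}
In particular, the SLD is the only one of the four models whose QFI is always finite.
\end{theorem}

\begin{proof}
(i) The function $g=(\sqrt x+\sqrt y)^2c(x,y)$ is bounded and continuous, and $\bm I_c=\langle D,g(\rho,\rho)D\rangle$ by \eqref{D}. Apply Theorem \ref{main}(iii) and Lemma \ref{calc}.

(ii) Let $x_0=1$, and for $k\ge1$ choose $0<x_k\le2^{-k}$ with $c(1,x_k)\ge2^k$. Put $\lambda_k=x_k/Z$ with $Z=\sum_kx_k$. For a vector $v=\sum_{k\ge1}v_ke_k$ with real coefficients, define
\begin{equation}\label{rot}
G=\kb{v}{e_0}-\kb{e_0}{v},\qquad\rho_\theta=e^{\theta G}\rho\,e^{-\theta G}.
\end{equation}
This family is analytic and faithful, and $\bm I_c$ does not depend on $\theta$. At $\theta=0$ we have $\rho'_{k0}=(\lambda_0-\lambda_k)v_k$. With $v_k^2=2^{-k}$ this gives $\bm I_c\ge Z^{-1}\sum_{k\ge1}2^{-k}(1-x_k)^2c(1,x_k)=\infty$.
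\end{proof}

For the monotone metric of Petz \cite{petz} with operator monotone function $f$, the condition in (i) reads $f(0)>0$.

\subsection{Cram\'er--Rao bound for arbitrary dimension}

An \emph{estimator} on $n$ copies is a positive operator valued measure (POVM) $M$ on $\mathbb{R}$, acting in $\HH^{\otimes n}$. It is an \emph{observable} if it is projection valued. Put
\[
P_\theta=\tr\rho_\theta^{\otimes n}M(\cdot),\qquad P_\theta'=\tr(\rho_\theta^{\otimes n})'M(\cdot),\qquad R_\theta=\int(x-\theta)^2\,\dd P_\theta .
\]
We call $M$ \emph{unbiased} if $P_\theta$ has mean $\theta$ for every $\theta\in I$. We call it \emph{locally unbiased} at $\theta$ if $R_\theta<\infty$, $\int(x-\theta)\,\dd P_\theta=0$ and $\int(x-\theta)\,\dd P_\theta'=1$. The last integral converges absolutely, by \eqref{dil} below. For an observable $\Theta$ on one copy, the modified variance used in the BvN model of \cite{SS} is
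\[
\breve V_\theta(\Theta)=\sum_{j,k}m_l(\lambda_j,\lambda_k)|(\Theta-\theta)_{jk}|^2 .
\]

\begin{theorem}\label{cr}
Let Assumption \ref{as} hold, with $\rho_\theta'\ne0$ on $I$.
\begin{enumerate}[(i)]
\item Every estimator that is locally unbiased at $\theta$ satisfies
\begin{equation}\label{crb}
R_\theta\ge\frac1{n\IS(\theta)},
\end{equation}
and some such estimator gives equality. The bound also holds with each of the other three QFIs, and it is then strict unless $\rho_\theta$ commutes with $\rho_\theta'$. If $\IB(\theta)<\infty$, a locally unbiased observable on one copy satisfies $\breve V_\theta(\Theta)\ge1/\IB(\theta)$.
\item An unbiased estimator satisfies \eqref{crb} at every $\theta$ where $\liminf_{t\to\theta}R_t<\infty$. With no condition on the estimator, it satisfies \eqref{crb} at all but countably many $\theta$.
\item Let $I_0\subset I$ be a nondegenerate compact interval on which $\theta\mapsto\rho_\theta$ is injective. Then
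\[
\lim_{n\to\infty}\ \inf_M\ \sup_{\theta\in I_0}\ n\,\IS(\theta)\,R_\theta=1,
\]
where the infimum is over all estimators on $n$ copies, biased or not.
\end{enumerate}
\end{theorem}

The arguments are adaptations of standard ones. Part (i) is Holevo's bound \cite{hol}, with its finiteness hypothesis removed. For classical counterparts of (ii), see \cite{IH,SW}. Part (iii) combines the van Trees inequality \cite{GL} with the two-stage method of \cite{HM,GM}; see also \cite{mat}. What is new is that Theorem \ref{main} supplies all the regularity that these arguments need.

\begin{proof}
The family $\rho_\theta^{\otimes n}$ satisfies Assumption \ref{as}. Its SLD $L^{(n)}$ is the closure of $\sum_j1\otimes\dots\otimes L\otimes\dots\otimes1$ on the span of the product eigenvectors. Since $\sum_k\lambda_kL_{kk}=\tr\rho'=0$, its SLD information is $n\IS$. So in (i) and (ii) we may take $n=1$.

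By Naimark's theorem, $M=V^*E(\cdot)V$, where $V$ is an isometry and $E$ is the spectral measure of a self-adjoint operator $T$. If $M$ is an observable, we take $V=1$. Let $T$ act on Hilbert--Schmidt operators by left multiplication, and put $\psi_\theta=V\rho_\theta^{1/2}$. This is a $C^1$ curve by Theorem \ref{main}. We have $R_\theta=\|(T-\theta)\psi_\theta\|_2^2$, and by \eqref{eta},
\begin{equation}\label{dil}
P_\theta'(\cdot)=2\re\langle\psi_\theta',E(\cdot)\psi_\theta\rangle=\re\langle V\eta,E(\cdot)\psi_\theta\rangle .
\end{equation}

(i) Local unbiasedness gives
\begin{equation}\label{one}
1=\re\langle V\eta,(T-\theta)\psi_\theta\rangle\le\sqrt{\IS R_\theta}.
\end{equation}
Equality holds if and only if $(T-\theta)\psi_\theta=V\eta/\IS$, that is,
\begin{equation}\label{ext}
TVe_k=V(\theta+L/\IS)e_k\qquad\text{for all }k.
\end{equation}
Every densely defined symmetric operator has a self-adjoint extension in a larger Hilbert space \cite[Appendix I]{AG}. Such an extension $T$ of $\theta+L/\IS$ satisfies \eqref{ext}, and its spectral measure, compressed to $\HH$, is a locally unbiased estimator attaining \eqref{crb}.

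The statement on the other QFIs follows from \eqref{order} and its equality case. For an observable, symmetrising in $j$ and $k$ turns the equality in \eqref{one} into $1=\sum_{j,k}\overline{\rho'_{jk}}\,(\Theta-\theta)_{jk}$. The Cauchy--Schwarz inequality with weights $m_l(\lambda_j,\lambda_k)$ then gives $1\le\IB\breve V_\theta(\Theta)$.

(ii) Choose $t_k\to\theta$, $t_k\ne\theta$, with $R_{t_k}$ bounded. The vectors $(T-\theta)\psi_{t_k}$ are bounded and $T$ is self-adjoint. Hence $\psi_\theta$ lies in the domain of $T$, and these vectors converge weakly to $(T-\theta)\psi_\theta$. By unbiasedness,
\[
t_k-\theta=\re\langle\psi_{t_k}-\psi_\theta,(T-\theta)(\psi_{t_k}+\psi_\theta)\rangle .
\]
Divide by $t_k-\theta$. The first factor then converges in norm, so in the limit $1=2\re\langle\psi_\theta',(T-\theta)\psi_\theta\rangle$. By \eqref{dil}, $M$ is locally unbiased at $\theta$, and (i) applies.

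If \eqref{crb} fails at $\theta$, then $R_\theta<\infty$ and $R_t\to\infty$ as $t\to\theta$. So $\theta$ is an isolated point of $\{t:R_t\le N\}$ for some integer $N$. There are only countably many such points.

(iii) \emph{Lower bound.} Moving each outcome to the nearest point of $I_0$ does not increase the risk, so let $M$ be supported in $I_0$. The mean $g(\theta)$ of $P_\theta$ is then $C^1$. By \eqref{dil} for $n$ copies, $g'^2\le n\IS\,(R_\theta-(g-\theta)^2)$.

Take a subinterval $I_1\subseteq I_0$ and a real $f\in C^1(I_1)$ which vanishes at the endpoints and has $\int f^2=1$. Integration by parts and the Cauchy--Schwarz inequality give
\[
1=\int\big(f^2g'+2ff'(g-\theta)\big)\dd\theta\le\Big(\int(n\IS f^2+4f'^2)\,\dd\theta\Big)^{1/2}\Big(\int f^2R_\theta\,\dd\theta\Big)^{1/2}.
\]
So the lower limit in (iii) is at least $\min_{I_1}\IS/\max_{I_1}\IS$. By continuity of $\IS$, this ratio tends to $1$ as $I_1$ shrinks to a point.

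\emph{Upper bound.} Fix $\vep>0$. By \eqref{var}, continuity of $\IS$ and compactness, we can cover $I_0$ by finitely many relatively open intervals $U_i$ and choose bounded self-adjoint operators $X_i$ such that, with $g_i(\theta)=\tr\rho_\theta X_i$,
\[
0<\max_{\overline U_i}\ \IS(\theta)\var_\theta(X_i)\le(1+\vep)\min_{\overline U_i}g_i'^2 .
\]
Choose $d>0$ so that every set $I_0\cap[t-d,t+d]$ with $t\in I_0$ lies in some $U_i$. By injectivity and compactness there are bounded self-adjoint $Y_1,\dots,Y_r$ and $\gamma>0$ such that $\max_l|\tr(\rho_a-\rho_b)Y_l|\ge\gamma$ whenever $a,b\in I_0$ and $|a-b|\ge d$.

Measure each $Y_l$ on $\lceil\sqrt n\rceil$ copies, and let $\overline Y_l$ be the sample mean. Let $t$ be the least minimiser of $\max_l|\overline Y_l-\tr\rho_tY_l|$ on $I_0$. By Hoeffding's inequality, $|t-\theta|<d$ except with probability $O(e^{-c\sqrt n})$, uniformly in $\theta\in I_0$.

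Take the first $i$ with $I_0\cap[t-d,t+d]\subseteq U_i$, and measure $X_i$ on the remaining $n'=n-r\lceil\sqrt n\rceil$ copies. Move the sample mean to the nearest point of $g_i(\overline U_i)$ and apply the inverse of $g_i$ on $\overline U_i$. If $\theta\in U_i$, the conditional risk is at most
\[
\frac{\var_\theta(X_i)}{n'\min_{\overline U_i}g_i'^2}\le\frac{1+\vep}{n'\IS(\theta)} .
\]
Otherwise the error is at most the length of $I_0$. So the upper limit in (iii) is at most $1+\vep$.
\end{proof}

\subsection{Self-adjointness}

A symmetric operator that is square summable with respect to a state may have no self-adjoint extension, as is noted in \cite{nog}. We now show that analyticity of the family does not prevent this for the LD operators.

\begin{theorem}\label{sa}
Let $\dim\HH=\infty$.
\begin{enumerate}[(i)]
\item Fix one of the four models and a closed, densely defined symmetric operator $T$. There are a real number $t$ and a real analytic faithful family whose LD operator at $\theta=0$ is $T-t$ and whose QFI at $\theta=0$ is finite. In particular, every pair of deficiency indices occurs.
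\item Let Assumption \ref{as} hold and let $\rho_\theta'\ne0$. A locally unbiased observable on one copy attains \eqref{crb} if and only if the deficiency indices of the SLD $L$ are equal. If exactly one of them is zero, then no locally unbiased observable attains \eqref{crb} for any $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Orthonormalise in $\HH$ a sequence that is dense in the domain of $T$ for the graph norm. This gives an orthonormal basis $\{e_k\}$ whose span is a core for $T$. Choose $\lambda_k>0$ with sum $1$ and with $\sum_k\lambda_k\|Te_k\|^2<\infty$. After subtracting a constant from $T$, we may assume that $\sum_k\lambda_kT_{kk}=0$.

Let $m$ be the mean of the model. Since $m\le m_a$, the matrix
\[
A_{jk}=\frac{m(\lambda_j,\lambda_k)}{m_a(\lambda_j,\lambda_k)}\,T_{jk}\sqrt{\lambda_k}
\]
is Hilbert--Schmidt. With $\rho=\sum_k\lambda_k\kb{e_k}{e_k}$, put
\[
\sigma_\theta=(\rho^{1/2}+\tfrac\theta2A)(\rho^{1/2}+\tfrac\theta2A)^*+\theta^2\rho,\qquad\rho_\theta=\sigma_\theta/\tr\sigma_\theta .
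\]
This family is rational in $\theta$. It is faithful, because $\sigma_0=\rho$ and $\sigma_\theta\ge\theta^2\rho$. The matrix of $\sigma_0'$ is $m(\lambda_j,\lambda_k)T_{jk}$, which has trace zero, so $\rho_0'=\sigma_0'$. Hence the LD operator is $T$. In each model $cm^2\le m_a$, so the QFI is at most $\sum_k\lambda_k\|Te_k\|^2$.

(ii) By \eqref{ext} with $V=1$, an optimal observable on $n$ copies is the same thing as a self-adjoint extension of $\theta+L^{(n)}/(n\IS)$. For $n=1$ the assertion is then von Neumann's criterion.

Suppose that exactly one index is zero. After replacing $L$ by $-L$ if necessary, $1-iL$ is surjective. By the Lumer--Phillips theorem, $iL$ generates a strongly continuous semigroup $V_s$. It is isometric because $L$ is symmetric, and it is not unitary because $L$ is not self-adjoint.

The semigroup $V_s^{\otimes n}$ is also isometric and not unitary. Its generator is therefore $iG$, where $G$ is symmetric but not self-adjoint, and $1-iG$ is surjective. Such an operator has no proper symmetric extension. The algebraic tensor power of the domain of $L$ is dense and invariant under the semigroup, so it is a core for $G$ \cite[Proposition II.1.7]{EN}. The span of the product eigenvectors is dense in it for the graph norm. Hence $G=L^{(n)}$, and $L^{(n)}$ has no self-adjoint extension.
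\end{proof}

\begin{rem}
In \cite[Theorem 5.1]{SS}, self-adjoint operators are obtained from forms in which $\rho'$ is replaced by $\rho'+\|\rho'\|+1$, and the scalar $\|\rho'\|+1$ is subtracted afterwards. In the SLD case, however, the added term contributes $(\|\rho'\|+1)\rho^{-1}$ to the form. The resulting operator therefore does not solve the defining equation. Theorem \ref{sa}(i) shows that a self-adjoint solution need not exist.
\end{rem}

\section{The likelihood operator and relative entropy}\label{s5}

Let $\rho$ and $\sigma$ be faithful states with eigenbases $\{f_j\}$, $\{e_k\}$ and eigenvalues $\mu_j$, $\lambda_k$. Their relative entropy is the sum of nonnegative terms
\[
S(\rho\|\sigma)=\sum_{j,k}|\langle f_j,e_k\rangle|^2\Big(\mu_j\ln\frac{\mu_j}{\lambda_k}-\mu_j+\lambda_k\Big).
\]
In finite dimension its Hessian is $\IB$ \cite{haya,SS}. In infinite dimension the Kubo--Mori metric has been studied for perturbations of Gibbs states \cite{GS}.

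For general families the Hessian formula can fail even when the family is analytic and $\IB$ is finite. Take diagonal states $\sigma_0$ and $\sigma_1$ with eigenvalues proportional to $2^{-k}$ and $k^{-2}$, and put $\rho_\theta=(\sigma_0+\theta^2\sigma_1)/(1+\theta^2)$. Then $\IB(0)=0$. But $\rho_\theta$ has finite entropy and $\tr\rho_\theta\ln\rho_0=-\infty$ for $\theta\ne0$, so $S(\rho_\theta\|\rho_0)=\infty$. The remedy is to measure smoothness with a logarithmic weight.

\begin{ass}\label{asw}
We can write $\rho_\theta=W\tau_\theta W^*$, where $W$ is bounded and the $\tau_\theta$ are positive trace-class operators with trivial kernel, having the smoothness required in Assumption \ref{as}. Moreover, $(-\ln\rho_\theta)^{1/2}W$ is everywhere defined and bounded, locally uniformly in $\theta$.
\end{ass}

\begin{theorem}\label{ent}
Let Assumption \ref{as} hold. All limits below are taken as $a,b\to\theta$ with $a\ne b$.
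\begin{enumerate}[(i)]
\item $\liminf\,2S(\rho_a\|\rho_b)/(a-b)^2\ge\IB(\theta)$.
\item If Assumption \ref{asw} also holds, then $\IB$ is finite and continuous, and
\[
\lim\frac{2S(\rho_a\|\rho_b)}{(a-b)^2}=\IB(\theta).
\]
In particular the likelihood operator is maximal in expectation, with
\[
\tr\rho_\theta\ln\rho_{\theta+\vep}=\tr\rho_\theta\ln\rho_\theta-\tfrac12\vep^2\IB(\theta)+o(\vep^2).
\]
\item The logarithm is the smallest possible weight. Let $w:(0,1]\to[1,\infty)$ satisfy $\liminf_{x\to0}w(x)/|\ln x|=0$. Then there is an analytic faithful family with $\IB\equiv\infty$ which satisfies Assumption \ref{asw} with $w(\rho_\theta)$ in place of $-\ln\rho_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\rho=\rho_a$ and $\sigma=\rho_b$. We use an integral representation of the kind found in \cite{kos,LR}. Taylor's formula gives
\[
\mu\ln\frac\mu\lambda-\mu+\lambda=\int_0^1\frac{(1-s)(\mu-\lambda)^2}{s\mu+(1-s)\lambda}\,\dd s .
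\]
Since $\langle f_j,(\rho-\sigma)e_k\rangle=(\mu_j-\lambda_k)\langle f_j,e_k\rangle$, it follows that
\[
S(\rho\|\sigma)=\int_0^1(1-s)F_s\,\dd s,\qquad F_s=\sum_{j,k}\frac{|\langle f_j,(\rho-\sigma)e_k\rangle|^2}{s\mu_j+(1-s)\lambda_k}.
\]

(i) We have $F_s=\langle X,g_s(\rho,\sigma)X\rangle$, where $X=\rho^{1/2}-\sigma^{1/2}$ and
\[
g_s(x,y)=\frac{(\sqrt x+\sqrt y)^2}{sx+(1-s)y}\le\frac1{s(1-s)} .
\]
By Theorem \ref{main}, $X/(a-b)\to D_\theta$ in $\BB_2$. Fix $0<r<1$. Lemma \ref{calc}, \eqref{D} and dominated convergence give
\begin{equation}\label{bulk}
\lim\frac1{(a-b)^2}\int_r^1(1-s)F_s\,\dd s=\int_r^1\sum_{j,k}\frac{(1-s)|\rho'_{jk}|^2}{s\lambda_j+(1-s)\lambda_k}\,\dd s\equiv\Gamma_r<\infty,
\end{equation}
where the right side is written in the eigenbasis of $\rho_\theta$. Exchange $j$ with $k$ and $s$ with $1-s$, and use $\int_0^1(sx+(1-s)y)^{-1}\dd s=1/m_l(x,y)$. This shows that $\Gamma_r$ increases to $\frac12\IB(\theta)$ as $r\to0$, which proves (i).

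(ii) It remains to control the integral over $(0,r)$. Put
\[
A=W\tau_a^{1/2},\qquad C=W\tau_b^{1/2},\qquad B=A-C .
\]
Then $AA^*=\rho$, $CC^*=\sigma$ and $\rho-\sigma=AB^*+BC^*$.

Suppose that $\rho-\sigma=AY_1+Y_2C^*$ with $Y_1,Y_2\in\BB_2$. The systems $f_j'=\mu_j^{-1/2}A^*f_j$ and $e_k'=\lambda_k^{-1/2}C^*e_k$ are orthonormal, and
\[
\langle f_j,(\rho-\sigma)e_k\rangle=\sqrt{\mu_j}\,\langle f_j',Y_1e_k\rangle+\sqrt{\lambda_k}\,\langle f_j,Y_2e_k'\rangle .
\]
By the Cauchy--Schwarz and Bessel inequalities, $F_s\le\|Y_1\|_2^2/s+\|Y_2\|_2^2/(1-s)$.

Let $E_s$ be the spectral projection of $\sigma$ for the interval $(0,s)$. An admissible choice is
\[
Y_1=B^*E_s,\qquad Y_2=B+AB^*(1-E_s)\sigma^{-1}C .
\]
Since $\|A\|\le1$ and $CC^*=\sigma$, it gives
\[
(1-s)F_s\le s^{-1}\tr B^*E_sB+2\tr B^*B+2\tr B^*(1-E_s)\sigma^{-1}B .
\]
Integrate over $s$, and use $r\le\min(1,r/x)$ for $0<x\le1$. We obtain
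\begin{equation}\label{small}
\int_0^r(1-s)F_s\,\dd s\le\|h_r(\sigma)^{1/2}B\|_2^2,\qquad h_r(x)=\ln_+\frac rx+4\min\Big(1,\frac rx\Big).
\end{equation}
On $(0,1]$ we have $h_r(x)\le4-\ln x$ and $xh_r(x)\le5r$. Therefore, for $b$ near $\theta$,
\[
\|h_r(\sigma)^{1/2}W\|\le c,\qquad\|h_r(\sigma)^{1/2}C\|\le\sqrt{5r},
\]
with $c$ independent of $r$ and $b$.

The states $\tau_\theta/\tr\tau_\theta$ satisfy Assumption \ref{as}, so $\tau_\theta^{1/2}$ is $C^1$ in $\BB_2$ by Theorem \ref{main}. Hence $Z_{ab}=(\tau_a^{1/2}-\tau_b^{1/2})/(a-b)$ has a limit $Z$. Let $\vep>0$. As $\tau_\theta$ has trivial kernel, there is $Y\in\BB_2$ with $\|Z-\tau_\theta^{1/2}Y\|_2<\vep$. Now
\[
\frac B{a-b}=CY+W(Z_{ab}-\tau_b^{1/2}Y).
\]
Combining this with \eqref{bulk} and \eqref{small}, we get
\[
\limsup\frac{S(\rho_a\|\rho_b)}{(a-b)^2}\le\Gamma_r+\big(\sqrt{5r}\,\|Y\|_2+c\vep\big)^2 .
\]
The right side is finite, so $\IB(\theta)<\infty$ by (i). Letting $r\to0$ and then $\vep\to0$ proves the limit formula. Since the limit is joint in $a$ and $b$ and holds at every $\theta$, the function $\IB$ is continuous.

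Finally, $-\tr\rho_a\ln\rho_b=\|(-\ln\rho_b)^{1/2}W\tau_a^{1/2}\|_2^2$ is finite. So $S(\rho_a\|\rho_b)=\tr\rho_a\ln\rho_a-\tr\rho_a\ln\rho_b$, and the last assertion is the case $a=\theta$, $b=\theta+\vep$.

(iii) For $k\ge1$ choose $0<\lambda_k\le4^{-k}$ with $w(\lambda_k)\le2^{-k}|\ln\lambda_k|$, and let $\lambda_0=1-\sum_{k\ge1}\lambda_k$. Take the family \eqref{rot} with $v_k=|\ln\lambda_k|^{-1/2}$. Then $\sum_kw(\lambda_k)v_k^2\le1$, whereas
\[
\IB\ge\sum_{k\ge1}v_k^2(\lambda_0-\lambda_k)\ln\frac{\lambda_0}{\lambda_k}=\infty .
\]
Put $W=w(\rho)^{-1/2}$. The vector $v$ lies in the range of $W$, so $G_1=W^{-1}GW$ is bounded and $e^{\theta G}W=We^{\theta G_1}$. The family $\tau_\theta=e^{\theta G_1}\rho\,w(\rho)\,e^{\theta G_1^*}$ is analytic in trace norm and has trivial kernel, and $W\tau_\theta W=\rho_\theta$. Moreover $w(\rho_\theta)^{1/2}W=e^{\theta G}e^{-\theta G_1}$ is locally bounded.
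\end{proof}

\section{Thermal states of one mode}\label{s6}

Let $\HH=L^2(\mathbb{R})$, let $q$ be multiplication by $x$, and let $p=-i\,\dd/\dd x$. Put $a=(q+ip)/\sqrt2$ and $N=a^*a$. The eigenvectors $e_k$ of $N$ are the Hermite functions. For $\beta>0$, the thermal state is $\rho=(1-e^{-\beta})e^{-\beta N}$.

\subsection{Displacements}

Let $U_\theta=e^{\theta(a^*-a)}$ and $\rho_\theta=U_\theta\rho U_\theta^*$. This is the coherent state family of \cite[Example 5.6]{SS}, with $e^\beta=1+1/M$. We check Assumption \ref{asw} with $W=(1+N)^{-1/2}$.

Since $U_\theta^*(1+N)U_\theta\le2(1+\theta^2)(1+N)$, the operator $G_\theta=W^{-1}U_\theta W$ is locally bounded, with inverse $G_{-\theta}$. So $\tau_\theta=G_\theta\,\rho(1+N)\,G_\theta^*$ has trivial kernel. It is smooth in trace norm, because each $\theta$-derivative of $W^{-1}U_\theta e_k$ grows at most polynomially in $k$. Finally, $(-\ln\rho_\theta)^{1/2}W=U_\theta(-\ln\rho)^{1/2}WG_{-\theta}$ is locally bounded.

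Theorem \ref{ent} therefore applies. The limit it gives is
\[
\IB=2\beta\sum_k(k+1)(\lambda_k-\lambda_{k+1})=2\beta,
\]
which agrees with the value found in \cite[Theorem 5.8]{SS}.

\subsection{A quartic generator}

Put $t=\tanh\beta$ and $\kappa=t^2/(2+t^2)$. Let $K$ be the Friedrichs extension of $q^4+\kappa p^4$ from the Schwartz space, and let $\rho_\theta=e^{-i\theta K}\rho\,e^{i\theta K}$.

\begin{theorem}\label{quartic}
This family is faithful and $C^\infty$ in trace norm. Its SLD at $\theta=0$ is the closure of
\[
-\frac{4t}{2+t^2}\,(pq^3+q^3p).
\]
For every $\theta$ and every $n$, the bound \eqref{crb} is attained by a locally unbiased POVM, but by no locally unbiased observable.
\end{theorem}

\begin{proof}
We have $\|K^le_k\|\le C_l(k+1)^{2l}$, and the $\lambda_k$ decay geometrically. So the series $\sum_k\lambda_k\kb{e^{-i\theta K}e_k}{e^{-i\theta K}e_k}$ can be differentiated term by term in trace norm any number of times. The SLDs at different $\theta$ are unitarily equivalent, so we take $\theta=0$. There $\rho'_{jk}=i(\lambda_j-\lambda_k)K_{jk}$, and hence
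\[
L_{jk}=-2i\tanh\big(\tfrac12\beta(j-k)\big)K_{jk}.
\]

Write $q^4=\sum_mQ_m$, where $m\in\{0,\pm2,\pm4\}$ and $[N,Q_m]=mQ_m$. Since $p=i^Nq\,i^{-N}$, we have $p^4=\sum_mi^mQ_m$. Thus, on the span of the $e_k$,
\[
L=-2i\big[(1-\kappa)\tanh\beta\,(Q_2-Q_{-2})+(1+\kappa)\tanh2\beta\,(Q_4-Q_{-4})\big].
\]
By the choice of $\kappa$,
\[
(1-\kappa)\tanh\beta=\frac{2t}{2+t^2},\qquad(1+\kappa)\tanh2\beta=\frac{4t}{2+t^2}.
\]
Therefore $L=-2it(2+t^2)^{-1}[N,q^4]$. As $[N,q^4]=\frac12[p^2,q^4]=-2i(pq^3+q^3p)$, the stated formula follows.

The operator $T=pq^3+q^3p=-i(2x^3\,\dd/\dd x+3x^2)$ is a well-known example with unequal deficiency indices (see \cite{gie}). We recall the computation. The operator $T$ is continuous on the Schwartz space, in which both $C_c^\infty(\mathbb{R})$ and the span of the $e_k$ are dense. So it has the same closure on all three domains. On each open half-line, the solutions of $T^*u=\pm iu$ are the multiples of
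\[
|x|^{-3/2}\exp\big(\pm\tfrac14x^{-2}\big).
\]
With the upper sign, no nonzero multiple is square integrable. With the lower sign, each of the two solutions, extended by zero, is smooth on $\mathbb{R}$ and square integrable. The deficiency indices are therefore $0$ and $2$. Theorems \ref{cr}(i) and \ref{sa}(ii) complete the proof.
\end{proof}

\begin{rem}
It follows that no projective measurement on $n$ copies, with any outcome space, has classical Fisher information $n\IS$ in this model. If one did, and $s$ were its score, then $\theta+s/(n\IS)$ would define an observable attaining \eqref{crb}. By \eqref{var}, bounded observables still come arbitrarily close. So the supremum over projective measurements, which is attained in finite dimension \cite{BC}, need not be attained for a smooth faithful family of one mode.
\end{rem}

\end{document}
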